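\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\bN}{\mathbb N}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bT}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\tE}{\widetilde E}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title[Dense sets of small additive energy]{A short proof that dense sets of small additive energy are metric Poissonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bloom, Chow, Gafni and Walker proved that a set of natural numbers is metric Poissonian if, for some $\xi>0$, its first $N$ elements have additive energy $\ll N^3(\log N)^{-2-\xi}$ and density $\gg(\log N)^{-2-2\xi}$. We give a short elementary proof, which uses neither Schmidt's restriction on greatest common divisors nor any estimate for GCD sums. The same argument allows energy $\ll N^3(\log N)^{-C}$ for any $C>1$, and density as small as any fixed negative power of $\log N$. This range of $C$ is best possible.
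\end{abstract}

\maketitle

\section{Introduction}

A set of integers is metric Poissonian if almost all of its dilates, reduced modulo $1$, contain as many close pairs as a random sequence does. Rudnick and Sarnak \cite{RS} established this for the $k$th powers, $k\ge2$, and Aistleitner, Larcher and Lewko \cite{ALL} discovered that it follows from a bound on the additive energy. This note concerns a theorem of Bloom, Chow, Gafni and Walker \cite{BCGW}, according to which a very weak bound suffices when the set is fairly dense.

We begin with the definitions. Given an infinite set $\cA\subseteq\bN$, let $A$ consist of its $N$ smallest elements, and write
\[
X=\max A,\qquad \delta=N/X,\qquad E=\#\{(a,b,c,d)\in A^4:a+b=c+d\}.
\]
We call $\delta$ the \emph{density} and $E$ the \emph{additive energy}. With $\|\cdot\|$ denoting distance to the nearest integer, the pair correlation function is
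\[
F(\alpha)=F(\alpha,s,N)=\frac1N\,\#\bigl\{(a,b)\in A^2: a\ne b,\ \|\alpha(a-b)\|\le s/N\bigr\}.
\]
One calls $\cA$ \emph{metric Poissonian} when almost every $\alpha$ satisfies $F(\alpha,s,N)\to2s$ as $N\to\infty$, for every $s>0$.

Trivially $E\le N^3$. By \cite{ALL}, any power saving over this bound makes $\cA$ metric Poissonian. Saving a single logarithm is not enough: the primes have $E\asymp N^3/\log N$ and $\delta\asymp1/\log N$, and Walker \cite{Wal} showed that they are not metric Poissonian. The main theorem of \cite{BCGW}, numbered 1.4 there, lies between these results.

\begin{thm}[Bloom--Chow--Gafni--Walker]\label{BCGWThm}
If there is a $\xi>0$ for which $E\ll N^3(\log N)^{-2-\xi}$ and $\delta\gg(\log N)^{-2-2\xi}$, then $\cA$ is metric Poissonian.
\end{thm}

\noindent In \cite{BCGW} the hypotheses are imposed on $\cA\cap[1,X]$ for all large $X$. We need them only for $X\in\cA$.

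Bloom and Walker \cite{BW} later showed that the bound $E\ll N^3(\log N)^{-C}$ suffices without any density hypothesis if $C$ is large enough, and they conjectured that every $C>1$ is admissible. Bera and Malavika \cite{BM} obtained $C\ge14.71$. These arguments rely on moments of the random zeta function and on the Szemer\'edi--Trotter theorem, and the exponents are too large to recover Theorem \ref{BCGWThm}. Energy bounds of this strength are not necessary for the metric Poissonian property, as was shown by Aistleitner, Lachmann and Technau \cite{ALT}.\\

Our purpose is to give a simpler proof of Theorem \ref{BCGWThm}. With no additional work, it yields the following stronger statement.

\begin{thm}\label{MainThm}
Let $C>1$ and $D\ge0$ be constants. If
\begin{equation}\label{hyp}
E\ll\frac{N^3}{(\log N)^C},\qquad \delta\gg\frac1{(\log N)^D},
\end{equation}
then $\cA$ is metric Poissonian.
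\end{thm}

\noindent Theorem \ref{BCGWThm} is the case $C=2+\xi$, $D=2+2\xi$. The primes show that $C=1$ cannot be allowed. Theorem \ref{MainThm} confirms the conjecture of Bloom and Walker for sets of polylogarithmic density, but says nothing about sparser sets.

Let us compare the two proofs. The function $F$ is a weighted sum of indicator functions of short arcs centred at fractions $u/n$. Following Schmidt \cite{Sch}, the authors of \cite{BCGW} delete the arcs for which $\gcd(u,n)$ exceeds a threshold $T$. They estimate the deleted mass using a generalised totient function, bound the variance of what remains by means of a truncated GCD sum, and then choose $T$ to balance the two errors.

We instead add together all the arcs with the same centre $x$, obtaining a function $f_x$, and cap $f_x$ at height $1$. For $1<p<2$, the lost mass and the remaining variance are then both controlled by the single quantity $\sum_x\int f_x^p$, which H\"older's inequality bounds in terms of the energy. There is no threshold to choose, no restricted count of fractions, and no GCD sum. Apart from the Borel--Cantelli lemma and the standard inequalities, the only result we quote is the divisor bound $\tau(n)\ll_\eps n^\eps$.

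Several ingredients are borrowed. Treating equal and unequal fractions separately is classical; see \cite{Sch} and \cite[Chapter 4]{Har}. Our Lemma \ref{overlap} is essentially the off-diagonal part of \cite[Lemma 3.1]{BCGW}, and uses the same comparison of a sum with an integral, though Fubini's theorem spares us the evaluation of that integral. Capping the summands is the textbook route to the weak law of large numbers, and controlling a sum by the $p$th moments of its terms is familiar, for independent summands, from the inequality of von Bahr and Esseen \cite{vBE}. The final passage from a subsequence to all $N$ is standard \cite{ALL, BCGW}. What we contribute is the observation that capping, applied to the functions $f_x$, can replace Schmidt's device.\\

Section \ref{s2} introduces the functions $f_x$ and bounds their $p$th moments, and section \ref{s3} deals with their overlaps. These estimates are combined in section \ref{s4} to show that $F$ is usually close to its mean. Theorem \ref{MainThm} is deduced in section \ref{s5}.

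We write $\bT=\bR/\bZ$ and $\bT_n=\{x\in\bT:nx=0\}$. Lebesgue measure on $\bT$ is denoted by $\mu$, and integrals without limits are over $\bT$. The number of divisors of $n$ is $\tau(n)$, and $\tE=E/N^3$ is the normalised energy. The symbols $\ll$, $\gg$ and $\asymp$ have their usual meanings.

\section{Grouping by centre}\label{s2}

Until section \ref{s5}, we fix $s>0$ and $N>4s$, and put $\eta=s/N<1/4$. For $n\ge1$ let
\[
w(n)=\frac2N\,\#\{(a,b)\in A^2:a-b=n\}.
\]
This weight vanishes for $n>X$. Counting pairs and quadruples gives
\begin{equation}\label{weights}
\sum_n w(n)=N-1,\qquad \sum_n w(n)^2=\frac{2(E-N^2)}{N^2}\le2N\tE.
\end{equation}
Since $F(\alpha)$ is the sum of $w(n)$ over those $n$ with $\|n\alpha\|\le\eta$, its mean is
\begin{equation}\label{mean}
M:=\int F=2\eta\sum_n w(n)=2s(1-1/N).
\end{equation}

Let $g_n$ be the indicator function of the arc $\{\alpha\in\bT:\|\alpha\|\le\eta/n\}$, so that $\int g_n=2\eta/n$. The set on which $\|n\alpha\|\le\eta$ is the disjoint union of the translates of this arc by the points of $\bT_n$. A rational point $x\in\bT$ with reduced denominator $q$ belongs to $\bT_n$ precisely when $q\mid n$. Hence
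\begin{equation}\label{grouping}
F=\sum_x f_x,\qquad\text{where}\qquad f_x(\alpha)=\sum_{k\ge1}w(kq)\,g_{kq}(\alpha-x).
\end{equation}
Here $x$ runs over the rational points of $\bT$ with reduced denominator $q\le X$.

\begin{lemma}\label{moment}
Let $\ell\ge3$ be an integer, and let $p=2-2/\ell$. Then
\[
\Delta:=\sum_x\int f_x^p\ll_\ell s\,\tE^{1-1/\ell}\delta^{-1/\ell}.
\]
\end{lemma}

\begin{proof}
As $1<p<2$, the conjugate exponent $p'$ exceeds $2$, so $\sum_k k^{-p'/2}$ converges. For any $c_k\ge0$, H\"older's inequality therefore gives
\[
\Bigl(\sum_k c_k\Bigr)^p=\Bigl(\sum_k k^{-1/2}\cdot k^{1/2}c_k\Bigr)^p\ll_\ell\sum_k k^{p/2}c_k^p.
\]
Apply this to the sum defining $f_x$, and integrate. At most $q$ points $x$ have reduced denominator $q$, and $p/2-1=-1/\ell$, so
\begin{equation}\label{single}
\Delta\ll_\ell\sum_{q\ge1} q\sum_{k\ge1}k^{p/2}w(kq)^p\frac{\eta}{kq}=\eta\sum_{n\le X}w(n)^p\sigma(n),
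\end{equation}
where $\sigma(n)=\sum_{k\mid n}k^{-1/\ell}$.

The function $\sigma^\ell$ is bounded on average. Indeed, at most $\tau(d)^\ell$ tuples $(k_1,\dots,k_\ell)$ have least common multiple $d$, and each of them has product at least $d$. By the divisor bound,
\[
\sum_{n\le X}\sigma(n)^\ell\le X\sum_{k_1,\dots,k_\ell\ge1}\frac{(k_1\cdots k_\ell)^{-1/\ell}}{\lcm(k_1,\dots,k_\ell)}\le X\sum_{d\ge1}\frac{\tau(d)^\ell}{d^{1+1/\ell}}\ll_\ell X.
\]
Applying H\"older's inequality to \eqref{single}, and using \eqref{weights}, we obtain
\[
\Delta\ll_\ell\eta\Bigl(\sum_n w(n)^2\Bigr)^{1-1/\ell}X^{1/\ell}\ll\frac sN(N\tE)^{1-1/\ell}X^{1/\ell}=s\,\tE^{1-1/\ell}\delta^{-1/\ell}.\qedhere
\]
\end{proof}

\section{The overlap between distinct centres}\label{s3}

The next lemma ensures that distinct centres cause no loss in a variance calculation.

\begin{lemma}\label{overlap}
We have
\[
\sum_{x\ne y}\int f_xf_y\le M^2.
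\]
\end{lemma}

\begin{proof}
For $m,n\ge1$, let $h(t)=\int g_m(\alpha-t)g_n(\alpha)\,d\alpha$. This is the length of the intersection of two arcs whose centres are a distance $\|t\|$ apart, so it is a non-increasing function of $\|t\|$. By Fubini's theorem, $\int h=4\eta^2/(mn)$.

Put $L=\lcm(m,n)$. The homomorphism $(x,y)\mapsto x-y$ maps $\bT_m\times\bT_n$ onto $\bT_L$, and so takes each value $mn/L$ times. Since $h(j/L)\le L\int_{(j-1)/L}^{j/L}h$ for $1\le j\le L/2$, it follows that
\[
\sum_{\substack{x\in\bT_m,\ y\in\bT_n\\ x\ne y}}h(x-y)\le\frac{2mn}L\sum_{1\le j\le L/2}h(j/L)\le2mn\int_0^{1/2}h=4\eta^2.
\]
Now multiply by $w(m)w(n)$, and sum over $m$ and $n$. The left side becomes $\sum_{x\ne y}\int f_xf_y$ by \eqref{grouping}, and the right side becomes $M^2$ by \eqref{mean}.
\end{proof}

\section{The deviation estimate}\label{s4}

We can now show that $F$ is close to $M$ outside a small set. The estimate holds for every $\cA$, whether or not it satisfies \eqref{hyp}.

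\begin{prop}\label{deviation}
For every integer $\ell\ge3$ and every $\eps>0$,
\[
\mu\{\alpha\in\bT:|F(\alpha)-M|>\eps\}\ll_{\ell,s,\eps}\tE^{1-1/\ell}\delta^{-1/\ell}.
\]
\end{prop}

\begin{proof}
Take $p$ and $\Delta$ from Lemma \ref{moment}, and set
\[
G=\sum_x\min(f_x,1).
\]
For all $t\ge0$ we have $\min(t,1)\ge t-t^p$ and $\min(t,1)^2\le t^p$. Together with Lemma \ref{overlap}, these inequalities give
\[
\int G\ge M-\Delta,\qquad \int G^2\le\sum_{x\ne y}\int f_xf_y+\Delta\le M^2+\Delta.
\]
Consequently
\[
\int(G-M)^2\le(M^2+\Delta)-2M(M-\Delta)+M^2=(1+2M)\Delta.
\]
Wherever $F\ne G$, some $f_x$ exceeds $1$, so $\mu\{F\ne G\}\le\Delta$. Chebyshev's inequality now shows that
\[
\mu\{|F-M|>\eps\}\le\Delta+\eps^{-2}(1+2M)\Delta.
\]
Since $M\le2s$, the result follows from Lemma \ref{moment}.
\end{proof}

\begin{remark}
For $\ell=4$ the bound is $\tE^{3/4}\delta^{-1/4}$. Up to a factor $\log T$, this is the quantity reached in \cite[\S6]{BCGW} after the threshold $T$ has been chosen, and it is all that Theorem \ref{BCGWThm} requires. The improvement in Theorem \ref{MainThm} comes simply from taking $\ell$ larger.
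\end{remark}

\section{Borel--Cantelli and sandwiching}\label{s5}

It remains to pass from Proposition \ref{deviation} to convergence almost everywhere. The form of the sandwiching argument used below can also be found in \cite[Lemma 7]{Bor}.

\begin{proof}[Proof of Theorem \ref{MainThm}]
Since $C>1$, we may fix an integer $\ell\ge3$ such that
\[
\gamma:=C-\frac{C+D}\ell>1.
\]
(In the setting of Theorem \ref{BCGWThm}, the choice $\ell=4$ gives $\gamma=1+\xi/4$.) By \eqref{hyp}, \eqref{mean} and Proposition \ref{deviation}, for fixed $s,\eps>0$ and all large $N$ we have
\[
\mu\bigl\{\alpha\in\bT:|F(\alpha,s,N)-2s(1-1/N)|>\eps\bigr\}\ll(\log N)^{-\gamma},
\]
with an implied constant independent of $N$.

Choose $\beta$ with $1/\gamma<\beta<1$, and let $N_j=\lceil\exp(j^\beta)\rceil$. Then $N_{j+1}/N_j\to1$, and $\sum_j(\log N_j)^{-\gamma}$ converges. We apply the first Borel--Cantelli lemma for each pair of positive rationals $s,\eps$, and find that almost every $\alpha$ satisfies
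\[
\lim_{j\to\infty}F(\alpha,s,N_j)=2s\qquad\text{for all rational } s>0.
\]

Fix such an $\alpha$ and a real number $s>0$, and take rationals $0<s_-<s<s_+$. If $j$ is large and $N_j\le N<N_{j+1}$, then $s_-/N_j\le s/N\le s_+/N_{j+1}$. Enlarging the set or the permitted distance cannot reduce the number of close pairs, so
\[
N_jF(\alpha,s_-,N_j)\le NF(\alpha,s,N)\le N_{j+1}F(\alpha,s_+,N_{j+1}).
\]
Dividing by $N$ and letting $N\to\infty$ gives
\[
2s_-\le\liminf_{N\to\infty}F(\alpha,s,N)\le\limsup_{N\to\infty}F(\alpha,s,N)\le2s_+.
\]
As $s_-$ and $s_+$ may be taken arbitrarily close to $s$, we conclude that $F(\alpha,s,N)\to2s$. This proves Theorem \ref{MainThm}, and with it Theorem \ref{BCGWThm}.
\end{proof}

\end{document}
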